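# The epsilon factor of a pair as a Lefschetz number

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $E/F$ be a quadratic extension of $p$-adic fields, with conjugation $z\mapsto\bar z$. The prime $p$ is arbitrary. Let $|\cdot|$ be the normalized absolute value of $F$, extended to $\overline F$. Fix a nontrivial character $\psi$ of $F$ and put $\psi_E=\psi\circ\mathrm{Tr}_{E/F}$. Let $m,r\ge0$ and $d=m+2r+1$. Let $\pi$ and $\sigma$ be irreducible tempered conjugate-dual representations of $GL_d(E)$ and $GL_m(E)$. Beuzart-Plessis [B1] expressed the factor $\epsilon(1/2,\pi\times\sigma,\psi_E)$ of [JPSS] as an integral of twisted characters, following Waldspurger's treatment [W2] of self-dual representations. We give a proof of his theorem that uses no local trace formula.

Here is the statement. Groups are identified with their $F$-points. Let $V$ be an $E$-vector space of dimension $d$, let $G=GL(V)$, and let $\tilde G$ be the set of nondegenerate sesquilinear forms on $V$, linear in the second variable. The group $G$ acts on both sides by $(g\gamma g')(v,v')=\gamma(g'v,g^{-1}v')$. A basis $(v_i)$ gives the form
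$$\theta_d(v_i,v_j)=(-1)^{i+[(d+1)/2]}\delta_{i+j,d+1}.$$
Extend $\pi$ to a map $\tilde\pi$ on $\tilde G$ with $\tilde\pi(g\gamma g')=\pi(g)\tilde\pi(\gamma)\pi(g')$. Normalize it so that $\tilde\pi(\theta_d)$ fixes the Whittaker functionals for the character $u\mapsto\psi_E(\sum u_{i,i+1})$.

Write $V=W\oplus Z$ with $\dim W=m$, and define $H$, $\tilde H$, $\tilde\sigma$ in the same way from $W$. Fix $\nu\in F^\times$. Let $\zeta$ be a hermitian form on $Z$ that is the orthogonal sum of $r$ hyperbolic planes and a line $Ee$ with $\zeta(e,e)=2\nu$. We embed $H$ in $G$ by letting it act trivially on $Z$, and $\tilde H$ in $\tilde G$ by $\gamma\mapsto\gamma\oplus\zeta$.

Consider the following data:

- a decomposition $W=W'\oplus W''$;
- a nondegenerate hermitian form $\zeta''$ on $W''$ such that $U(\zeta'')$ and $U(\zeta''\oplus\zeta)$ are quasi-split;
- a maximal twisted torus $(T,\tilde T')$ of the space of forms on $W'$, whose group of fixed points $T_\theta$ is compact.

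Put $\tilde T=\tilde T'\oplus\zeta''$ and $W(H,\tilde T)=\mathrm{Norm}_H(\tilde T)/(T\times U(\zeta''))$. The set $\tilde T/\theta$ of $T$-conjugacy classes in $\tilde T$ is compact. We give it the measure for which the maps $T_\theta\to\tilde T/\theta$, $\tau\mapsto\tau t$, locally preserve measures, where $\mathrm{vol}(T_\theta)=1$. Let $\mathcal T$ be a set of representatives of the finitely many $H$-conjugacy classes of such $\tilde T$. Define
$$\epsilon_{geom,\nu}(\tilde\pi,\tilde\sigma)=\sum_{\tilde T\in\mathcal T}\frac{|2|^{2r^2+r+2r\dim W''}}{|W(H,\tilde T)|}\lim_{s\to0^+}\int_{\tilde T/\theta}c_{\tilde\pi}(t)c_{\tilde\sigma}(t)D^{\tilde H}(t)\Delta(t)^{r+s}\,dt .$$
Here $c_{\tilde\pi}(t)$ is the mean of the regular nilpotent coefficients in the expansion of the twisted character at $t$, and $D^{\tilde H}$, $\Delta$ are the determinants defined in 1.1. Finally put
$$\epsilon_\nu(\pi,\sigma)=\omega_\pi\big((-1)^{[m/2]}2\nu\big)\,\omega_\sigma\big((-1)^{1+[d/2]}2\nu\big)\,\epsilon(1/2,\pi\times\sigma,\psi_E).$$

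**Theorem 1** (Beuzart-Plessis). *Each of the limits above exists, and*
$$\epsilon_\nu(\pi,\sigma)=\epsilon_{geom,\nu}(\tilde\pi,\tilde\sigma).$$

Théorème 6.1.1 of [B1] allows other extensions of $\pi$ and $\sigma$. Changing the extensions multiplies both of its sides by the same scalar.

The proof reduces to the case $r=0$. We then resolve $\pi$ along the building of $H$, using the invariants of congruence subgroups of $G$ of high level $n$. The Hopf trace formula expresses $\epsilon_\nu(\pi,\sigma)$ as a finite alternating sum $L_n$ of integrals of the two characters over compact sets. The main point is a cancellation in this sum (Proposition 3.2.1), which comes from convexity in the building. It lets us compute $L_n$ on a Lie algebra by Fourier transform, and homogeneity then identifies the limit of $L_n$.

The proof in [B1] compares the geometric and spectral expansions of a truncated kernel. It relies on long arguments from [W2], on the untwisted formula of [B2], and on the twisted local trace formula. In odd residual characteristic, Le [Le, Appendix A] has shortened the geometric expansion with the help of the theta correspondence, while keeping the trace formula. We need no weighted orbital integrals, weighted characters, strongly cuspidal functions, Plancherel formula, elliptic representations, pseudo-coefficients, endoscopy or theta correspondence. We use classical facts on characters (1.1, 1.2), Rankin–Selberg theory, and three algebraic results stated in 5.1. None of those three concerns characters or epsilon factors.

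Several ideas come from earlier work.

- Prasad [P1] proposed that Waldspurger's multiplicity integral is an Euler–Poincaré characteristic.
- Alternating sums over a building go back to Kottwitz [K] and to the proofs of Kazhdan's orthogonality conjecture in [SS] and [Be]. Cancellations of a related kind appear in [MS] and [BKV].
- Lemma 2.2.1 is the descending link argument of [BB].
- The method of descent and homogeneity is that of [W1], [B2] and [B3]. Versions of Lemma 3.4.2 occur there and in [NV].

Section 1 fixes notation and Section 2 treats the building. Section 3 computes the limit of $L_n$. Section 4 makes the epsilon factor appear as an eigenvalue, and Section 5 identifies this eigenvalue with $L_n$. Section 6 passes from $r=0$ to the general case.

## 1. Twisted groups and quasi-characters

### 1.1 Semisimple elements

Let $\varpi$ be a uniformizer of $F$ and $q=|\varpi|^{-1}$. Gothic letters denote Lie algebras. For $X\in\mathfrak g=\mathrm{End}_E(V)$, let $\mathrm{sr}(X)$ be the largest absolute value of an eigenvalue of $X$.

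For $\gamma\in\tilde G$, define an automorphism $\theta_\gamma$ of $G$ and an element $N_\gamma\in G$ by
$$\gamma g=\theta_\gamma(g)\gamma,\qquad \gamma(v,v')=\overline{\gamma(v',N_\gamma v)}.$$
On $\mathfrak g$, the map $\theta_\gamma$ is minus the adjoint with respect to $\gamma$, and $\theta_\gamma^2=\mathrm{Ad}\,N_\gamma$. The form $\gamma$ is semisimple if and only if $N_\gamma$ is.

Let $x\in\tilde H$ be semisimple. Let $W'_x$ and $W''_x$ be the image and kernel of $N_x-1$ in $W$, and put $V''_x=W''_x\oplus Z$. The centralizers of $x$ are
$$H_x=H'_x\times U(W''_x),\qquad G_x=H'_x\times U(V''_x).$$
The group $H'_x$ is a product of unitary and linear groups over extensions of $F$, and has absolute rank $\dim W'_x$. Put
$$D^{\tilde H}(x)=|\det{}_F(1-\theta_x\mid\mathfrak h/\mathfrak h_x)|,\qquad\Delta(x)=|\det{}_E(1-N_x\mid W'_x)|^2,$$
and define $D^{\tilde G}$ likewise. With $m''=\dim W''_x$ and $d''=\dim V''_x$, we have
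$$D^{\tilde G}(x)=|2|^{d''^2-m''^2}\Delta(x)^{d-m}D^{\tilde H}(x).\tag{1}$$
Indeed, on $\mathrm{End}(V''_x)$ the map $\theta_x$ is an antilinear involution, which contributes $|2|^{d''^2}$ to $D^{\tilde G}(x)$. It exchanges $\mathrm{Hom}(V''_x,W'_x)$ and $\mathrm{Hom}(W'_x,V''_x)$, and its square acts on the first by $N_x$. This contributes $\Delta(x)^{d''}$. The same holds for $H$, and the contribution of $\mathrm{End}(W'_x)$ is common to both.

We use Harish-Chandra descent in the following form ([W1, 3.1], [W2, §1]). For $a\in\mathbb Z$ put
$$\omega_a=\{X\in\mathfrak h_x:\mathrm{sr}(X)\le q^{-a}\}.$$
These sets form a basis of invariant neighbourhoods of $0$. For large $a$, the map $(h,X)\mapsto h^{-1}x\exp(X)h$ identifies $H_x\backslash(H\times\omega_a)$ with an open and closed subset $\Omega_a$ of $\tilde H$. Its Jacobian is the constant $D^{\tilde H}(x)$, when measures on groups and Lie algebras are matched by $\exp$. For semisimple $X\in\omega_a$,
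$$D^{\tilde H}(x\exp X)=D^{\tilde H}(x)D^{H_x}(X),\qquad N_{x\exp X}=N_x\exp 2X,$$
where $D^{H_x}$ is the Weyl discriminant. We write $\omega_a^G$ and $\Omega_a^G$ for the analogous sets for $G$. If $\Theta$ is an invariant function, we put $\Theta_x(X)=\Theta(x\exp X)$.

### 1.2 Quasi-characters

Put $\langle X,\xi\rangle=\mathrm{Tr}_{E/F}\mathrm{tr}(X\xi)$. Subalgebras on which this form is nondegenerate carry their self-dual measures. The Fourier transform of a measure is the distribution $\hat\mu(X)=\int\psi(\langle X,\xi\rangle)\,d\mu(\xi)$. A nilpotent orbit $\mathcal O$ carries the self-dual measure $\mu_{\mathcal O}$ of its symplectic form $\langle\xi,[A,B]\rangle$, as in [W1, 1.2]. For a function $f$ and $\lambda\in F^\times$, put $f_\lambda(X)=f(\lambda^{-1}X)$.

An invariant function $\Theta$ on $\tilde H$ is a *quasi-character* if, for every semisimple $x$,
$$\Theta_x=\sum_{\mathcal O\subset\mathfrak h_x}c_{\Theta,\mathcal O}(x)\,\hat\mu_{\mathcal O}\quad\text{near }0.$$
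The same definition applies to $\tilde G$ and to Lie algebras. When $H_x$ is quasi-split, $c_\Theta(x)$ is the mean of the $c_{\Theta,\mathcal O}(x)$ over the regular orbits. We use the following general facts.

(1) The twisted characters $\Theta_{\tilde\pi}$ and $\Theta_{\tilde\sigma}$ are quasi-characters [C, Theorems 2 and 3].

(2) The $\hat\mu_{\mathcal O}$ are locally integrable functions with linearly independent germs at $0$, and $D^{1/2}\hat\mu_{\mathcal O}$ is locally bounded. Moreover $\lambda^2\mathcal O=\mathcal O$ and $(\hat\mu_{\mathcal O})_\lambda=|\lambda|^{\dim\mathcal O/2}\hat\mu_{\lambda\mathcal O}$ [HC].

(3) The Fourier transform of an invariant distribution whose support is compact modulo conjugation is a quasi-character. For the orbital integral at a regular semisimple $S$, its coefficients at $0$ are the Shalika germs at $S$, and the expansion holds uniformly for $S$ in a compact set. The Shalika germs, extended by homogeneity, are locally constant and linearly independent on the regular semisimple set ([HC]; see also [W1, 2.6 and 4.2]).

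(4) Parabolic induction of invariant distributions from a Levi subalgebra $\mathfrak m$ commutes with the Fourier transform. On functions it is given by
$$(D^{1/2}\,\mathrm{Ind}f)(X)=\sum D^M(X')^{1/2}f(X'),$$
summed over the $M$-classes contained in the class of the regular element $X$. The same formula computes induced twisted characters [L].

(5) In a quasi-split group, let $\mathfrak t_0$ denote a Cartan subalgebra of a Borel subalgebra defined over $F$. Then $\sum_{\mathcal O\text{ regular}}\hat\mu_{\mathcal O}=\mathrm{Ind}_{\mathfrak t_0}1$. If $H_t$ is quasi-split and $w_t$ is the order of its relative Weyl group, then
$$D^{\tilde H}(t)^{1/2}c_\Theta(t)=w_t^{-1}\lim_{X\to0}D^{\tilde H}(t\exp X)^{1/2}\,\Theta(t\exp X),$$
with $X$ regular in $\mathfrak t_0\subset\mathfrak h_t$. See [B3, 3.4 and Proposition 4.5.1], applied to $\mathfrak h_t$. In particular the left side is locally bounded.

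(6) A quasi-split unitary group in $k$ variables has one regular nilpotent orbit if $k$ is odd or zero. Otherwise it has two, and $F^\times$ permutes them transitively.

### 1.3 The geometric term

Let $\tilde T\in\mathcal T$. For almost all $t\in\tilde T$, the eigenvalues of $N_t$ on $W'$ are distinct and different from $1$. Let $\mathcal X_{\tilde T}$ be the set of $H$-classes of these elements.

For such a $t$ we have $W'_t=W'$ and $H'_t=T_\theta$. The torus $T$ is the centralizer of $H'_t$ in $GL(W'_t)$, and $\tilde T=Tt$. Hence the fibres of the map from $\tilde T/\theta$ to $\mathcal X_{\tilde T}$, defined almost everywhere, are free orbits of $W(H,\tilde T)$. We may therefore write $\int_{\mathcal X_{\tilde T}}$ for $|W(H,\tilde T)|^{-1}\int_{\tilde T/\theta}$. The sets $\mathcal X_{\tilde T}$ partition the set $\mathcal X$ of semisimple classes $t$ such that $H'_t$ is a compact torus and $U(W''_t)$, $U(V''_t)$ are quasi-split.

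For quasi-characters $\Gamma$ on $\tilde G$ and $\Theta$ on $\tilde H$, put
$$c^\natural_\Gamma(t)=|2|^{-\dim V''_t/2}D^{\tilde G}(t)^{1/2}c_\Gamma(t),\qquad c^\natural_\Theta(t)=|2|^{-\dim W''_t/2}D^{\tilde H}(t)^{1/2}c_\Theta(t),$$
$$I_{\tilde T,s}(\Gamma,\Theta)=\int_{\mathcal X_{\tilde T}}c^\natural_\Gamma(t)\,c^\natural_\Theta(t)\,\Delta(t)^{s-1/2}\,dt .$$
By 1.1(1), the integrand is $|2|^{2r^2+r+2r\dim W''}c_\Gamma c_\Theta D^{\tilde H}\Delta^{r+s}$. Thus
$$\epsilon_{geom,\nu}(\tilde\pi,\tilde\sigma)=\sum_{\tilde T}\lim_{s\to0^+}I_{\tilde T,s}(\Theta_{\tilde\pi},\Theta_{\tilde\sigma}).$$

The integral converges absolutely for $s>0$. Indeed, the $c^\natural$ are bounded by 1.2(5). Also, $T_\theta$ is a product of norm one groups of quadratic extensions $E_i/F_i$. In local coordinates $u_i\in F_i$, the function $\Delta$ is a constant times a product of some of the $|u_i|_{F_i}^2$.

## 2. The building

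From here to the end of Section 5 we assume $r=0$, so that $V=W\oplus Ee$.

### 2.1 Definition and description

Let $Y$ be the set of ultrametric norms $y=|\cdot|_y$ on $V$ such that $|w+\lambda e|_y=\max(|w|_y,|\lambda|)$ for $w\in W$ and $\lambda\in E$. This is the extended building of $H$ [GI], embedded as a convex subcomplex of the reduced building of $G$. The group $H$ acts on it with compact open stabilizers and finitely many orbits of facets.

Any two points of $Y$ have a common orthogonal basis $e_1,\dots,e_m\in W$, $e_d=e$. On the corresponding apartment, the coordinates $y_i=\log|e_i|_y$ define the affine structure and a Euclidean metric. The operator norm is given by
$$\log|A|_y=\max_{i,j}\big(\log|A_{ij}|+y_i-y_j\big).\tag{1}$$
So $\log|A|_y$ is a convex function of $y$. Put
$$\mathfrak A_y=\{A\in\mathfrak g:|A|_y\le1\},\qquad\mathfrak P_y=\{A\in\mathfrak g:|A|_y<1\},\qquad K_{y,n}=1+\varpi^n\mathfrak P_y\quad(n\ge1).$$
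These depend only on the facet of $y$. Fix $u\in E^\times$ such that $\psi_0=\psi_E(u\,\cdot)$ is trivial on the maximal ideal of $\mathcal O_E$ but not on $\mathcal O_E$. By (1), $\mathfrak A_y$ is the annihilator of $\mathfrak P_y$ for the pairing $\psi_0(\mathrm{tr}\,\xi A)$.

An element $\gamma\in\tilde H$ acts on $Y$ by duality:
$$|v'|_{\gamma y}=\sup_{v\ne0}\frac{|\gamma(v,v')/2\nu|}{|v|_y}.$$
In dual bases this is the map $y_i\mapsto-y_i$. It is compatible with the two actions of $H$ on $\tilde H$, and
$$\gamma(\gamma y)=N_\gamma y,\qquad|\theta_\gamma A|_{\gamma y}=|A|_y.\tag{2}$$
The fixed set $Y^\gamma$ is convex.

Cut each apartment along the hyperplanes $y_i-y_j-y_k+y_l\in\log|E^\times|$, where $y_d=0$, and take the barycentric subdivision. These arrangements are permuted by $H$ and $\tilde H$. Two apartments containing a given facet differ by an element of $H$ that fixes it pointwise. We therefore obtain an invariant triangulation of $Y$. Let $\mathcal S$ be its set of open simplices.

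Each function (1) is affine on each simplex. An element of $H$ or $\tilde H$ that stabilizes $\kappa\in\mathcal S$ fixes it pointwise. We write $H_\kappa$ and $\tilde H_\kappa$ for the stabilizers; the second is empty or a coset of the first. If $\beta$ is a face of $\kappa$, then
$$\mathfrak P_\beta\subset\mathfrak P_\kappa\subset\mathfrak A_\kappa\subset\mathfrak A_\beta .$$

### 2.2 Two convexity lemmas

If $f$ is affine on a closed simplex, the *top face* is the face on which $f$ is maximal.

**Lemma 2.2.1.** *Let $C$ be a convex subcomplex of $Y$, and $f$ a convex function on $C$ that is affine on closed simplices. Let $\beta\subset C$ be a simplex on which $f$ has a constant value $t>\inf_Cf$. Then $\sum(-1)^{\dim\kappa}=0$, summed over the simplices $\kappa\subset C$ with top face $\beta$.*

*Proof.* Let $\Lambda$ be the full subcomplex of the link of $\beta$ in $C$ spanned by the vertices where $f<t$. The sum equals $(-1)^{\dim\beta}(1-\chi(\Lambda))$.

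Let $\Sigma$ be the part of the closed star of $\beta$ in $C$ where $f<t$. It deformation retracts onto $\Lambda$, by shrinking to zero the barycentric coordinates of the vertices where $f\ge t$. Now let $B$ be a small ball about a point of $\beta$. By radial contraction towards that point, $\Sigma$ is homotopy equivalent to $B\cap C\cap\{f<t\}$. This set is convex, and it is nonempty because $f$ is convex and $t>\inf_Cf$. So $\chi(\Lambda)=1$. ∎

**Lemma 2.2.2.** *Let $\gamma\in\tilde H$ and $y\in Y^\gamma$. Let $X\in\mathfrak h$ satisfy $\theta_\gamma X=X$ and $\mathrm{sr}(X)<|X|_y$. Let $\xi\in\mathfrak A_y$ satisfy $|[X,\xi]|_y<|X|_y$. Then there is $z\in Y^\gamma$ with $\xi\in\mathfrak A_z$ and $|X|_z<|X|_y$.*

*Proof.* Put $R=|X|_y$. By Cayley–Hamilton, $|X^d|_y<R^d$. Choose $\rho<R$ so close to $R$ that $|X^d|_y\le\rho^d$ and $R^{j-1}|[X,\xi]|_y\le\rho^j$ for $1\le j<d$. Define $y'\in Y$ by
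$$|v|_{y'}=\max_{0\le j<d}\rho^{-j}|X^jv|_y .$$
Then $|X|_{y'}\le\rho$. Since $|[X^j,\xi]|_y\le\rho^j$, we also have $|\xi|_{y'}\le1$.

The same argument applies to $\theta_\gamma^{-1}\xi$. By 2.1(2), the bounds on $X$ and $\xi$ thus hold at $\gamma y'$ too. By convexity they hold at the midpoint $z$ of $y'$ and $\gamma y'$. Finally, $N_\gamma$ fixes $y$ and commutes with $X$, so it fixes $y'$. Hence $\gamma$ exchanges $y'$ and $\gamma y'$, and fixes $z$. ∎

## 3. The geometric formula

### 3.1 The theorem

Let $\Gamma$ and $\Theta$ be locally integrable invariant functions on $\tilde G$ and $\tilde H$. Let $\Gamma_{\kappa,n}(\gamma)$ be the mean of $\Gamma$ on $\gamma K_{\kappa,n}$. Transport the Haar measure of $H$ to $\tilde H$, and put
$$L_n(\Gamma,\Theta)=\sum_{\kappa\in H\backslash\mathcal S}\frac{(-1)^{\dim\kappa}}{\mathrm{vol}(H_\kappa)}\int_{\tilde H_\kappa}\Gamma_{\kappa,n}(\gamma)\,\Theta(\gamma)\,d\gamma .$$

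**Theorem 3.1.1.** *If $\Gamma$ and $\Theta$ are quasi-characters, all the following limits exist and*
$$\lim_{n\to\infty}L_n(\Gamma,\Theta)=\sum_{\tilde T\in\mathcal T}\lim_{s\to0^+}I_{\tilde T,s}(\Gamma,\Theta).$$

In 3.2–3.4 we fix a semisimple $x\in\tilde H$ and a large integer $a_0$.

### 3.2 Cancellation

For $\gamma=h^{-1}x\exp(X)h\in\Omega_{a_0}$, put $X_\gamma=h^{-1}Xh$. This element depends continuously on $\gamma$ and is fixed by $\theta_\gamma$.

**Proposition 3.2.1.** *There is $n_0$, independent of $\Gamma$ and $\Theta$, with the following property. Let $a\ge a_0$ and $n\ge a+n_0$, and let $\Theta$ be supported in $\Omega_a$. Then $L_n(\Gamma,\Theta)$ is unchanged if the integral over $\tilde H_\kappa$ is restricted to those $\gamma$ with $X_\gamma\in\varpi^a\mathfrak A_\kappa$.*

*Proof.* Group the discarded terms according to the top face $\beta$ of $\kappa$ for the function $y\mapsto\log|X_\gamma|_y$. Their total is
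$$\sum_{\beta\in H\backslash\mathcal S}\frac1{\mathrm{vol}(H_\beta)}\int\Theta(\gamma)\sum_\kappa(-1)^{\dim\kappa}\Gamma_{\kappa,n}(\gamma)\,d\gamma .$$
Here $\gamma$ runs over the elements of $\tilde H_\beta\cap\Omega_a$ for which $|X_\gamma|_y$ has a constant value $R>q^{-a}$ on $\beta$. The simplex $\kappa\subset Y^\gamma$ runs over those with top face $\beta$. We show that the inner sum vanishes. Write $X=X_\gamma$, and let $y$ be the barycentre of $\beta$.

Expand the function $\varphi(A)=\Gamma_{\beta,n}(\gamma(1+\varpi^nA))$ on the finite group $\mathfrak A_\beta/\mathfrak P_\beta$:
$$\varphi(A)=\sum_{\xi\in\mathfrak A_\beta/\mathfrak P_\beta}\varphi_\xi\,\psi_0(\mathrm{tr}\,\xi A).$$
Averaging over $\mathfrak P_\kappa$ gives $\Gamma_{\kappa,n}(\gamma)=\sum_{\xi\in\mathfrak A_\kappa/\mathfrak P_\beta}\varphi_\xi$. We claim:

(1) If $\varphi_\xi\neq0$, then $|[X,\xi]|_y<R$.

Grant this for the moment. Since $\mathrm{sr}(X)\le q^{-a}<R$, Lemma 2.2.2 applies to each such $\xi$. It shows that $y$ does not minimize the norm of $X$ on the convex subcomplex $\{z\in Y^\gamma:\xi\in\mathfrak A_z\}$. By Lemma 2.2.1, the coefficient of $\varphi_\xi$ in the inner sum is zero.

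To prove (1), note first that $\mathrm{ad}X_\gamma=(1-\theta_\gamma^{-1})B_\gamma$ for an $F$-linear operator $B_\gamma$ on $\mathfrak g$ that depends continuously on $\gamma$. For $\gamma=x\exp X$, take the power series $\mathrm{ad}X/(1-e^{-\mathrm{ad}X})$ on $\mathfrak g_x$ and $(1-\theta_\gamma^{-1})^{-1}\mathrm{ad}X$ on $(1-\theta_x)\mathfrak g$; then extend by conjugation. There are finitely many $\beta$, and $\tilde H_\beta\cap\Omega_{a_0}$ is compact. So the norm of $B_\gamma$ at $y$ is bounded by a constant $C_0$.

Let $|A|_y\le R^{-1}$ and put $U=\varpi^nB_\gamma A$. Then
$$|\theta_\gamma^{-1}U|_y=|U|_y\le C_0q^{-n_0},\qquad U-\theta_\gamma^{-1}U=\varpi^n[X,A]\in\varpi^n\mathfrak A_\beta .$$
Choose $n_0$ with $C_0q^{-n_0}<|p|$, and put $g=\exp U$. The exponential series gives
$$g^{-1}\gamma g=\gamma\exp(-\theta_\gamma^{-1}U)\exp U\in\gamma\,(1+\varpi^n[X,A])\,K_{\beta,n}.$$
Also $g\in1+\mathfrak P_\beta$, so $g$ normalizes $K_{\beta,n}$ and acts trivially on $\mathfrak A_\beta/\mathfrak P_\beta$. Since $\Gamma$ is invariant under conjugation by $g$, the function $\varphi$ is invariant under translation by $[X,A]$.

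If $\varphi_\xi\ne0$, it follows that $\psi_0(\mathrm{tr}\,[\xi,X]A)=1$ whenever $|A|_y\le R^{-1}$. By 2.1(1), this forces $|[X,\xi]|_y<R$. ∎

### 3.3 Descent to the Lie algebra

Let $\mathcal S^x$ be the set of simplices fixed by $x$. It is finite modulo $H_x$, because the class of $x$ is closed and so meets each $\tilde H_\kappa$ in finitely many $H_\kappa$-classes. We abbreviate
$$\sum\nolimits'_\kappa=D^{\tilde H}(x)\sum_{\kappa\in H_x\backslash\mathcal S^x}\frac{(-1)^{\dim\kappa}}{\mathrm{vol}(H_x\cap H_\kappa)} .$$
Let $\mathrm{pr}:\mathfrak g\to\mathfrak g_x$ and $\mathsf p:\mathfrak g_x\to\mathfrak h_x$ be the orthogonal projections. For locally integrable invariant functions $f_1$ on $\mathfrak g_x$ and $f_2$ on $\mathfrak h_x$, and for any $a\in\mathbb Z$, put
$$S_{a,n}(f_1,f_2)=\sum\nolimits'_\kappa\int_{\mathfrak h_x\cap\varpi^a\mathfrak A_\kappa}f_2(X)\,\big(\text{mean of }f_1\text{ on }X+\varpi^n\mathrm{pr}\,\mathfrak P_\kappa\big)\,dX .$$

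**Lemma 3.3.1.** *If $a_0$ and $n_0$ are large enough, then $L_n(\Gamma,\Theta)=S_{a,n}(\Gamma_x,\Theta_x)$ under the hypotheses of Proposition 3.2.1.*

*Proof.* Apply that proposition and the integration formula of 1.1. If $X\in\mathfrak h_x\cap\varpi^a\mathfrak A_\kappa$, then $\exp X$ fixes $\kappa$. So $x\exp X$ fixes $\kappa$ exactly when $x$ does, and
$$L_n(\Gamma,\Theta)=\sum\nolimits'_\kappa\int_{\mathfrak h_x\cap\varpi^a\mathfrak A_\kappa}\Theta_x(X)\,\Gamma_{\kappa,n}(x\exp X)\,dX .$$

Apply the inverse function theorem to $(B,X)\mapsto\exp(-B)\,x\exp(X)\exp B$ on $(1-\theta_x)\mathfrak g\times\mathfrak g_x$. We obtain an analytic map $\varrho$ from a neighbourhood of $0$ in $\mathfrak g$ to $\mathfrak g_x$ such that $x\exp A$ is conjugate to $x\exp\varrho(A)$. It is the identity on $\mathfrak g_x$, and its differential at $0$ is $\mathrm{pr}$.

Fix $y\in\kappa$. The maps $\exp-1$ and $\varrho'=\mathrm{id}-\mathrm{pr}+\varrho$ are tangent to the identity at $0$. So they are measure preserving isometries of a small ball for $|\cdot|_y$. Hence $\exp$ maps $X+\varpi^n\mathfrak P_\kappa$ onto $\exp(X)K_{\kappa,n}$, and $\varrho'$ maps it onto itself. Since $\varrho=\mathrm{pr}\circ\varrho'$, the number $\Gamma_{\kappa,n}(x\exp X)$ is the mean of $\Gamma_x$ on $X+\varpi^n\mathrm{pr}\,\mathfrak P_\kappa$. ∎

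From now on, a function on $\mathfrak g_x$ or $\mathfrak h_x$ is transported to the twisted group by restricting it to $\omega_{a_0}^G$ or $\omega_{a_0}$ and extending by zero outside $\Omega^G_{a_0}$ or $\Omega_{a_0}$.

**Proposition 3.3.2.** *Suppose that $\Gamma_x=\hat\mu$, where $\mu$ is a linear combination of the $\mu_{\mathcal O}$. Suppose that $\Theta_x$ is supported in $\omega_{a_0}$ and that $\hat\Theta_x$ is a locally constant function. Then, for $n\ge a_0+n_0$,*
$$L_n(\Gamma,\Theta)=\sum\nolimits'_\kappa\int_{\mathfrak g_x\cap u\varpi^{-n}\mathfrak A_\kappa}\hat\Theta_x(\mathsf p\xi)\,d\mu(\xi).$$

*Proof.* Let $\lambda=\varpi^i$ with $i\ge0$. The function $(\Theta_x)_\lambda$ is supported in $\omega_{a_0+i}$. So Lemma 3.3.1 applies to the pair $(\hat\mu_\lambda,(\Theta_x)_\lambda)$ at level $n+i$, both with $a=a_0$ and with $a=a_0+i$. Thus $S_{a_0,n+i}$ and $S_{a_0+i,n+i}$ agree on this pair. Undoing the dilation gives
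$$S_{a_0-i,n}(\hat\mu,\Theta_x)=S_{a_0,n}(\hat\mu,\Theta_x)=L_n(\Gamma,\Theta).$$
We may therefore let $a\to-\infty$ in $S_{a,n}(\hat\mu,\Theta_x)$.

The mean of $\hat\mu$ on $X+\varpi^n\mathrm{pr}\,\mathfrak P_\kappa$ is the integral of $\psi(\langle X,\xi\rangle)\,d\mu(\xi)$ over the compact set $\mathfrak g_x\cap u\varpi^{-n}\mathfrak A_\kappa$. The integral over $X$ then gives the mean of $\hat\Theta_x$ on $\mathsf p\xi+(\mathfrak h_x\cap\varpi^a\mathfrak A_\kappa)^\perp$. For $a\ll0$ this mean equals $\hat\Theta_x(\mathsf p\xi)$ for all $\xi$ in that compact set. ∎

### 3.4 A family of test quasi-characters

Let $\mathfrak z$ be the centre of $\mathfrak h'_x$, and write
$$\mathfrak h_x=\mathfrak z\oplus\mathfrak s,\qquad\mathfrak s=[\mathfrak h'_x,\mathfrak h'_x]\oplus\mathfrak u(W''_x),\qquad k=\dim W''_x .$$
Let $\mathfrak s^\circ$ be the set of regular semisimple elements of $\mathfrak s$ that are invertible on $W''_x$. Call an $H_x$-invariant distribution $f$ on $\mathfrak s$ *special* if $\hat f$ is a locally constant function whose support lies in $\mathfrak s^\circ$ and is compact modulo conjugation.

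**Lemma 3.4.1.** *A special $f$ is a quasi-character supported in some $\omega_a$. Every linear combination of the $\hat\mu_{\mathcal O}$ on $\mathfrak s$ is the germ at $0$ of a special $f$.*

*Proof.* Since $\mathfrak s^\circ$ is dense, everything except the support follows from 1.2(3).

For the support, we may assume that $\hat f$ is supported on the conjugates of one Cartan subalgebra. Let $M$ be the Levi subgroup in which that subalgebra is elliptic, and $A_M$ its split centre. Then $\hat f$ is induced from $\int_{M/A_M}\varphi\circ\mathrm{Ad}(g)\,dg$, for a test function $\varphi$ on the elliptic regular set of $\mathfrak m\cap\mathfrak s$. By 1.2(4), $f$ is obtained in the same way from the inverse Fourier transform of $\varphi$, the integral converging weakly. That transform has compact support, so eigenvalues are bounded on the support of $f$. ∎

Suppose that $H'_x$ is a torus, so that $\mathfrak s=\mathfrak u(W''_x)$. Put $U=U(W''_x)$. Let $\mathcal N^\circ$ be the set of nilpotent $\xi\in\mathfrak u(V''_x)$ with $\mathsf p\xi\in\mathfrak s^\circ$.

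**Lemma 3.4.2.** *The elements of $\mathcal N^\circ$ are regular, and $U$ acts freely on $\mathcal N^\circ$. The map $\mathsf p$ embeds $U\backslash\mathcal N^\circ$ as an open set of conjugacy classes in $\mathfrak s^\circ$. On it, the quotient of $\sum\mu_{\mathcal O}$ by the Haar measure of $U$ is $D^U(S)^{1/2}dS$, where $dS$ is the measure on Cartan subalgebras. If $U$ and $U(V''_x)$ are quasi-split, the image contains the classes of $\mathfrak t_0\cap\mathfrak s^\circ$.*

*Proof.* Let $\xi\in\mathfrak u(V''_x)$ with $S=\mathsf p\xi\in\mathfrak s^\circ$. Then $\xi$ is determined by $S$ and $\xi e=w+\lambda e$, where $w\in W''_x$ and $\bar\lambda=-\lambda$. With $P(\tau)=\det(\tau-S)$, we have
$$\det(\tau-\xi)/P(\tau)=\tau-\lambda+x\big(w,(\tau-S)^{-1}w\big)/2\nu .$$
Identify $W''_x$ with the étale algebra $E[S]$, with the involution given by $\bar S=-S$. Then $x(w,w')=\mathrm{tr}_{E[S]/E}(b\bar ww')$ for a unit $b=\bar b$. Comparing partial fractions, we find that $\xi$ is nilpotent if and only if
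$$\lambda=-\mathrm{tr}\,S,\qquad b\,\bar ww=2\nu S^{k+1}/P'(S).\tag{1}$$
The right side is a unit fixed by the involution. So the solutions $w$, if there are any, are units and form a torsor under the centralizer of $S$ in $U$. This proves freeness and injectivity. It also shows that $e$ is cyclic for $\xi$, so $\xi$ is regular.

Suppose both groups are quasi-split and $S\in\mathfrak t_0$. Then $E[S]$ is a product of factors $E\times E$, on which (1) is solvable, and of one factor $E$ if $k$ is odd. If (1) failed on that last factor, it would become solvable after multiplying $b$ there by a non-norm. The other hermitian space of even dimension $k+1$ would then carry a regular nilpotent element. This is impossible, since its unitary group is not quasi-split.

It remains to compute the measure. Let $\mathfrak t$ be the centralizer of $S$ in $\mathfrak s$. For $A\in\mathfrak s$, the symplectic pairing of $[A,\xi]$ with a tangent vector $\eta$ to the nilpotent orbit is $\langle A,\mathsf p\eta\rangle$. By freeness, $\mathsf p$ is a submersion at $\xi$. The filtration of the tangent space by $[\mathfrak t,\xi]\subset[\mathfrak s,\xi]$ has graded pieces $\mathfrak t$, $\mathfrak s/\mathfrak t$ and $\mathfrak t$, the last identified by the differential of the class of $S$. The two outer pieces are in duality under $\langle\,,\rangle$. The middle one carries the form $\langle S,[A,B]\rangle$, whose self-dual measure is $D^U(S)^{1/2}$ times that of $\langle\,,\rangle$. This gives the stated quotient measure. ∎

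**Proposition 3.4.3.** *Let $\Gamma_x=\hat\mu$ as above, and $\Theta_x=\phi\otimes f$. Assume that $\phi\in C_c^\infty(\mathfrak z)$, that $f$ is special, and that both are supported in $\omega_{a_0}$. Then $L_n(\Gamma,\Theta)$ converges. The limit is zero unless $H'_x$ is a compact torus, in which case it is*
$$\frac{D^{\tilde H}(x)\,\hat\phi(0)}{\mathrm{vol}(H'_x)}\int_{U\backslash\mathcal N^\circ}\hat f(\mathsf p\xi)\,d\mu(\xi).$$

*Proof.* We use Proposition 3.3.2. For nilpotent $\xi$ we have $\hat\Theta_x(\mathsf p\xi)=\hat\phi(0)\hat f(\mathsf p\xi)$, and the component of $\mathsf p\xi$ in $\mathfrak h'_x$ is nilpotent. So the integrand vanishes unless $H'_x$ is a torus.

If it is a torus, unfolding gives
$$L_n(\Gamma,\Theta)=D^{\tilde H}(x)\hat\phi(0)\int_{U\backslash\mathcal N^\circ}\hat f(\mathsf p\xi)\sum_{\kappa\in H'_x\backslash C_n(\xi)}\frac{(-1)^{\dim\kappa}}{\mathrm{vol}(H'_x\cap H_\kappa)}\,d\mu(\xi),$$
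where $C_n(\xi)=\{y\in Y^x:\xi\in u\varpi^{-n}\mathfrak A_y\}$. This subcomplex is convex. It is finite modulo $H'_x$, because the $U$-orbit of $\xi$ is closed and free by Lemma 3.4.2.

Suppose $H'_x$ is not compact. It has a discrete cocompact subgroup $\Lambda\simeq\mathbb Z^j$ with $j\ge1$, which acts freely on $C_n(\xi)$. The inner sum is $\chi(\Lambda\backslash C_n(\xi))/\mathrm{vol}(\Lambda\backslash H'_x)$. It vanishes, since $\Lambda\backslash C_n(\xi)$ is empty or homotopy equivalent to $(S^1)^j$.

Suppose $H'_x$ is compact. The inner sum is $1/\mathrm{vol}(H'_x)$ if $C_n(\xi)$ is nonempty, and $0$ otherwise. The element $N_x\in H'_x$ fixes some $y\in Y$, so $x$ fixes the midpoint of $y$ and $xy$. Hence $C_n(\xi)$ is nonempty for large $n$. We conclude by dominated convergence, which Lemma 3.4.2 justifies. ∎

### 3.5 Proof of Theorem 3.1.1

Call a pair $(\Gamma,\Theta)$ *good* if the theorem holds for it. This condition is linear in each variable. For semisimple $x\in\tilde H$, consider the statement:

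$(P_x)$ For every $\Gamma$ there is $a_0$ such that $(\Gamma,\Theta)$ is good whenever $\Theta$ is supported in $\Omega_{a_0}$.

If $(P_x)$ holds at every semisimple point of the support of $\Theta$, then $(\Gamma,\Theta)$ is good. Indeed, the corresponding sets $\Omega_{a_0}$ cover that support, and they are invariant, open and closed. Both sides of the theorem involve $\Theta$ only near a fixed compact set, so a finite partition of unity applies.

It therefore suffices to prove $(P_x)$, which we do by induction on $\dim G_x$. Take $a_0$ so large that the expansion of $\Gamma_x$ is valid on $\omega^G_{a_0}$. Elements of $\mathfrak h_x$ kill $e$, so those that are central in $\mathfrak g_x$ lie in $\mathfrak z$. The induction hypothesis thus gives:

(1) If $\Theta$ is supported in $\Omega_{a_0}$ and $\Theta_x$ vanishes near $\mathfrak z$, then $(\Gamma,\Theta)$ is good, for any $\Gamma$.

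*Reduction to homogeneous germs.* By 1.2(2), dilations are diagonalizable on the span of the $\hat\mu_{\mathcal O}$. So we may assume that $\Gamma_x=\hat\mu$ with $\hat\mu_\lambda=\chi(\lambda)\hat\mu$, for a character $\chi$ of $F^\times$.

Near $\mathfrak z$, the function $\Theta_x$ is a finite sum of terms $\phi\otimes f_0$. Here $\phi\in C_c^\infty(\mathfrak z\cap\omega_{a_0})$, and $f_0$ is a nonzero combination of the $\hat\mu_{\mathcal O}$ on $\mathfrak s$ with $(f_0)_\lambda=\chi'(\lambda)f_0$. By Lemma 3.4.1 and a dilation, $f_0$ is the germ of a special $f$ supported in $\omega_{a_0}$. By (1), it is enough to treat $\Theta_x=\phi\otimes f$, for one such $f$ of our choice.

Fix $\mu$ and $\phi$. Write $L(f)$ for the limit in Proposition 3.4.3, and $I_{\tilde T,s}(f)$ for the geometric integrals.

*Homogeneity of the two sides.* Let $m''$ be the dimension of the space $W''$ attached to $\tilde T$. For $|\lambda|\le1$ we have
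$$L(f_\lambda)=\chi(\lambda)^{-1}|\lambda|^{\dim\mathfrak s}L(f),\qquad I_{\tilde T,s}(f_\lambda)=\chi(\lambda)^{-1}|\lambda|^{\dim\mathfrak s+2(k-m'')s}I_{\tilde T,s}(f).\tag{2}$$
The first identity follows from Proposition 3.4.3.

For the second, substitute $t'=x\exp(z+\lambda X)$ for $t=x\exp(z+X)$, where $z\in\mathfrak z$ and $X\in\mathfrak s$. The two elements have the same centralizers and the same $W''_t$. If their classes lie in $\mathcal X$, they define the same twisted torus. Let $\delta(\cdot)$ denote half the number of roots. The substitution multiplies the terms of $c_\Gamma c_\Theta D^{\tilde H}\Delta^s\,dt$ as follows.

| Term | Multiplier |
|---|---|
| $c_\Gamma$ | $\chi(\lambda)^{-1}\lvert\lambda\rvert^{\delta(G_t)}$ |
| $c_\Theta$, with $f$ replaced by $f_\lambda$ | $\lvert\lambda\rvert^{\delta(H_t)}$ |
| $D^{\tilde H}$ | $\lvert\lambda\rvert^{2\delta(H_x)-2\delta(H_t)}$ |
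| $\Delta^s$ | $\lvert\lambda\rvert^{2(k-m'')s}$ |
| $dt$ | $\lvert\lambda\rvert^{m-m''-\dim\mathfrak z}$ |

Since $\delta(G_t)=\delta(H_t)+m''$ and $2\delta(H_x)+m=\dim\mathfrak h_x$, this proves (2).

*First case: $\chi\chi'\ne|\cdot|^{\dim\mathfrak s}$.* Choose $\lambda$ with $|\lambda|\le1$ at which these characters differ. The function $f'=f_\lambda-\chi'(\lambda)f$ vanishes near $0$, so it gives a good pair by (1). By (2), $L(f')$ and each $I_{\tilde T,s}(f')$ are scalar multiples of $L(f)$ and $I_{\tilde T,s}(f)$. As $s\to0$, all these scalars tend to the same nonzero number $\chi(\lambda)^{-1}|\lambda|^{\dim\mathfrak s}-\chi'(\lambda)$. So $f$ gives a good pair.

*Second case: $\chi\chi'=|\cdot|^{\dim\mathfrak s}$.* By 1.2(2), the exponent of $\chi\chi'$ is at most
$$\delta(G_x)+\delta(H_x)=2\delta(H'_x)+k^2\le\dim\mathfrak s .$$
Equality forces $H'_x$ to be a torus and all the orbits involved to be regular. In particular both unitary groups are quasi-split. One of them has a single regular orbit, so neither $\chi$ nor $\chi'$ has a quadratic part. By 1.2(6) we may assume that $\hat\mu$ and $f_0$ are the sums of the $\hat\mu_{\mathcal O}$ over all regular orbits.

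By 1.2(5) we may then take $f=\mathrm{Ind}_{\mathfrak t_0}\varphi$, where $\hat\varphi\in C_c^\infty(\mathfrak t_0\cap\mathfrak s^\circ)$ and $\varphi(0)=1$, and $\varphi$ is dilated to have small support. By 1.2(4) and Lemma 3.4.2,
$$\int_{U\backslash\mathcal N^\circ}\hat f(\mathsf p\xi)\,d\mu(\xi)=\int_{\mathfrak t_0}\hat\varphi(S)\,dS=1 .$$
So $L(f)=D^{\tilde H}(x)\hat\phi(0)/\mathrm{vol}(H'_x)$ if $H'_x$ is compact, and $L(f)=0$ otherwise.

Now let $t=x\exp(z+X)$ be in $\mathcal X$ with $c_\Gamma(t)c_\Theta(t)\ne0$. Both quasi-characters are induced, so $X$ is conjugate into $\mathfrak t_0$ in each of $\mathfrak u(W''_x)$ and $\mathfrak u(V''_x)$. One of these two spaces has even dimension. There, a nonzero element of $\mathfrak t_0$ commutes with a nontrivial split torus of the unitary group of its image. Since $H'_t$ is compact, $X=0$.

Thus only the classes $x\exp z$ contribute. They lie in $\mathcal X$ exactly when $H'_x$ is compact, and then they all lie in one $\mathcal X_{\tilde T}$. On them $c_\Gamma=1$, $c_\Theta=\phi(z)$ and $dt=dz/\mathrm{vol}(H'_x)$. The geometric integral is therefore $\Delta(x)^sL(f)$, which tends to $L(f)$. ∎

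## 4. The Rankin–Selberg functional and the $\epsilon$ factor

Choose a basis of $W$ and complete it by $e$. Realize $\pi$ and $\sigma$ in their Whittaker models for $\psi_E$ and $\psi_E^{-1}$ respectively. Let $N_m\subset H$ be the upper unipotent subgroup, and put
$$\Psi(\mathcal W,\mathcal W')=\int_{N_m\backslash H}\mathcal W(h)\mathcal W'(h)\,dh .$$
As $\pi$ and $\sigma$ are tempered, this converges and is a nonzero $H$-invariant form [JPSS].

Write $g^\iota={}^tg^{-1}$, let $w_n$ be the antidiagonal permutation matrix, and put $\check{\mathcal W}(g)=\mathcal W(w_ng^\iota)$. By conjugate-duality, $L(s,\pi^\vee\times\sigma^\vee)=L(s,\pi\times\sigma)$. So the functional equation [JPSS, Theorem 2.7] at $s=1/2$ reads
$$\Psi(\check{\mathcal W},\check{\mathcal W}')=\omega_\sigma(-1)^m\,\epsilon(1/2,\pi\times\sigma,\psi_E)\,\Psi(\mathcal W,\mathcal W').\tag{1}$$
The next computation is the case $r=0$ of one made in [W2, 5.5] and [B1, 4.1].

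**Proposition 4.0.1.** *For $\gamma\in\tilde H$, we have $\Psi\circ(\tilde\pi(\gamma)\otimes\tilde\sigma(\gamma))=\epsilon_\nu(\pi,\sigma)\Psi$.*

*Proof.* We may take $\gamma=\theta_m$. Represent a form by the matrix $M$ such that its value on $(v,v')$ is ${}^tv'M\bar v$. The matrix $M_n$ of $\theta_n$ satisfies
$$M_n^{-1}=w_nD_n,\qquad D_n=\mathrm{diag}\big((-1)^{i+1+[n/2]}\big),$$
and the associated automorphism is $g\mapsto M_n^{-1}\bar g^\iota M_n$.

A Whittaker functional of $\sigma$ for $\psi_E^{-1}$ is obtained from one for $\psi_E$ by composing with $\sigma(D_m)$, and $\theta_m$ sends $D_m$ to $(-1)^{m-1}D_m$. Our normalizations therefore give
$$(\tilde\pi(\gamma)\mathcal W)(h)=\mathcal W\big(w_dD_d\,\mathrm{diag}(\bar h^\iota M_m,2\nu)\big),$$
$$(\tilde\sigma(\gamma)\mathcal W')(h)=\omega_\sigma(-1)^{m-1}\,\mathcal W'(w_mD_m\bar h^\iota M_m).$$

Put $z=(-1)^{[m/2]}2\nu$ and $z'=(-1)^{[d/2]}2\nu=(-1)^mz$. Define $g\in H$ by $z'g^\iota=D_m\bar h^\iota M_m$. Since $D_d=\mathrm{diag}((-1)^mD_m,(-1)^{[m/2]})$, the two expressions equal
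$$\omega_\pi(z)\check{\mathcal W}(g)\qquad\text{and}\qquad\omega_\sigma\big((-1)^{m-1}z'\big)\check{\mathcal W}'(g).$$
The substitution $h\mapsto g$ preserves the measure on $N_m\backslash H$. By (1), the eigenvalue is $\omega_\pi(z)\omega_\sigma(-z')\epsilon(1/2,\pi\times\sigma,\psi_E)$, which is $\epsilon_\nu(\pi,\sigma)$. ∎

## 5. The Lefschetz formula

### 5.1 Three algebraic results

(A) Let $\Phi$ run over the facets of $Y$, before subdivision, and let $\mathrm{or}_\Phi$ be the orientation line. The cellular chain complex
$$C_j=\bigoplus_{\dim\Phi=j}\pi^{K_{\Phi,n}}\otimes\mathrm{or}_\Phi$$
is a resolution of the subspace $\pi_n=\sum_{y\text{ vertex of }Y}\pi^{K_{y,n}}$ of $\pi$. This is the theorem of Meyer and Solleveld [MS, Theorem 2.4], which holds for any convex subcomplex of the building of $G$. The $K_{\Phi,n}$ are the subgroups of Schneider and Stuhler [SS].

(B) Each Bernstein component of the restriction to $GL_m(E)$ of an irreducible representation of $GL_{m+1}(E)$ is finitely generated ([AS]; see [P2, Theorem 1.2]).

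(C) For irreducible generic representations $\pi$ of $GL_{m+1}(E)$ and $\sigma'$ of $H=GL_m(E)$, the space $\mathrm{Hom}_H(\pi,\sigma')$ is a line and $\mathrm{Ext}^i_H(\pi,\sigma')=0$ for $i>0$ [CS, Theorem 4.1].

### 5.2 The formula

**Theorem 5.2.1.** *For large $n$, we have $L_n(\Theta_{\tilde\pi},\Theta_{\tilde\sigma})=\epsilon_\nu(\pi,\sigma)$.*

*Proof.* The $\pi_n$ are stable under $H$ and $\tilde H$, increase with $n$, and exhaust $\pi$. By (B), for large $n$ the spaces $\pi_n$ and $\pi$ have the same component in the Bernstein block of $\sigma^\vee$.

The $C_j$ are projective $H$-modules, since they are sums of modules compactly induced from compact open subgroups. By (A), the complex $\mathrm{Hom}_H(C_\bullet,\sigma^\vee)$ thus computes $\mathrm{Ext}^\bullet_H(\pi,\sigma^\vee)$. It is dual to the complex of finite dimensional spaces
$$(C_j\otimes\sigma)_H=\bigoplus_{\dim\Phi=j,\ \Phi\bmod H}\big(\pi^{K_{\Phi,n}}\otimes\mathrm{or}_\Phi\otimes\sigma\big)_{H_\Phi}.$$
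Tempered representations are generic. So by (C) the homology of this last complex is the line $(\pi\otimes\sigma)_H$, in degree $0$.

All elements of $\tilde H$ induce the same automorphism of the complex. By Proposition 4.0.1, it acts on the homology by $\epsilon_\nu(\pi,\sigma)$. It preserves the summand indexed by $\Phi$ when the stabilizer $\tilde H_\Phi$ is nonempty, and otherwise sends it to another summand. The Hopf trace formula gives
$$\epsilon_\nu(\pi,\sigma)=\sum_{\Phi\bmod H}\frac{(-1)^{\dim\Phi}}{\mathrm{vol}(H_\Phi)}\int_{\tilde H_\Phi}\mathrm{or}_\Phi(\gamma)\,\mathrm{tr}\big(\tilde\pi(\gamma)\mid\pi^{K_{\Phi,n}}\big)\,\Theta_{\tilde\sigma}(\gamma)\,d\gamma .$$

The trace in the integrand is the mean of $\Theta_{\tilde\pi}$ on $\gamma K_{\Phi,n}$. The fixed set $\Phi^\gamma$ is an open cell, so
$$(-1)^{\dim\Phi}\mathrm{or}_\Phi(\gamma)=(-1)^{\dim\Phi^\gamma}=\sum_{\kappa\in\mathcal S,\ \kappa\subset\Phi^\gamma}(-1)^{\dim\kappa}.$$
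Substituting this and grouping the simplices into $H$-orbits gives $L_n(\Theta_{\tilde\pi},\Theta_{\tilde\sigma})$. ∎

## 6. The integral formula

### 6.1 Adding a hyperbolic plane

Let $r\ge1$. Write $\zeta=\eta\oplus\zeta_1$, where $\eta$ is a hyperbolic plane with isotropic basis $v_+,v_-$. Put $W^+=Ev_+\oplus W\oplus Ev_-$. Define $H^+$, $\tilde H^+$ and $\mathcal X^+$ from $W^+$ and $\zeta_1$.

Let $\sigma^+=1\times\sigma\times1$ be the normalized induced representation of $H^+$. It is irreducible, tempered and conjugate-dual. The form $\theta_{m+2}$ restricts to $\theta_m$ on $W$. We extend $\sigma^+$ by
$$(\tilde\sigma^+(\theta_{m+2})f)(g)=\tilde\sigma(\theta_m)f(\theta_{m+2}(g)).$$
This extension is induced from the twisted Levi $\tilde L$ of forms $\ell\oplus\gamma$, where $\gamma\in\tilde H$ and $v_\pm$ are isotropic for $\ell$. The inducing representation is $\ell\oplus\gamma\mapsto\tilde\sigma(\gamma)$.

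**Lemma 6.1.1.** *The extension $\tilde\sigma^+$ is the Whittaker normalized one, and $\epsilon_\nu(\pi,\sigma^+)=\epsilon_\nu(\pi,\sigma)$.*

*Proof.* Let $w$ exchange $v_+$ and $v_-$ and fix $W$ pointwise. Let $\lambda$ be a nonzero Whittaker functional of $\sigma$. The Jacquet integral over the unipotent radical,
$$f\mapsto\int\lambda(f(wu))\,\psi_E\Big(-\sum u_{i,i+1}\Big)\,du,$$
stabilizes over large compact subgroups and is a nonzero Whittaker functional of $\sigma^+$ [CaS]. The automorphism $\theta_{m+2}$ preserves the radical, its measure and the character. It sends $w$ to $\mathrm{diag}(\pm1,1_m,\pm1)\,w$, and this diagonal factor acts trivially in $1\otimes\sigma\otimes1$. So $\tilde\sigma^+(\theta_{m+2})$ fixes the functional.

By multiplicativity [JPSS], passing from $\sigma$ to $\sigma^+$ multiplies the epsilon factor by
$$\epsilon(1/2,\pi,\psi_E)^2=\epsilon(1/2,\pi,\psi_E)\,\epsilon(1/2,\pi^\vee,\psi_E)=\omega_\pi(-1).$$
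This cancels the change in $\omega_\pi((-1)^{[m/2]})$. Finally, $\omega_{\sigma^+}=\omega_\sigma$. ∎

**Lemma 6.1.2.** *The map $t\mapsto t\oplus\eta$ embeds $\mathcal X$ in $\mathcal X^+$, and sends each $\mathcal X_{\tilde T}$ onto $\mathcal X^+_{\tilde T\oplus\eta}$. It preserves the measure, $\Delta$, and the class in $\tilde G$. The function $c^\natural_{\tilde\sigma^+}$ vanishes off its image, and $c^\natural_{\tilde\sigma^+}(t\oplus\eta)=c^\natural_{\tilde\sigma}(t)$.*

*Proof.* For $t^+\in\mathcal X^+$, let $j$ be the Witt index of the hermitian space $\ker(N_{t^+}-1)\subset W^+$. By Witt's theorem the map is injective, and its image is defined by $j\ge1$. It does not change the restriction of $t$ to $W'_t$, which gives the remaining assertions about the map.

We compute $c_{\tilde\sigma^+}(t^+)$ by 1.2(5). For small regular $X\in\mathfrak t_0$, we have
$$t^+\exp X=\gamma_0\oplus\ell_1\oplus\dots\oplus\ell_j .$$
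Here $\gamma_0$ has compact centralizer, and each $\ell_i$ is a form on a plane spanned by two isotropic eigenlines of $N_{\ell_i}$.

A class in $\tilde L$ conjugate to this element amounts to a choice of one of these $2j$ eigenlines to serve as $Ev_+$. So the induction formula 1.2(4) has $2j$ terms, and it gives zero if $j=0$.

Let $t^+=t\oplus\eta$. Each term is attached to an element $\ell_i\oplus t\exp X'$, where $X'$ tends to $0$ in the subalgebra $\mathfrak t_0$ of $\mathfrak h_t$. We have $D^{\tilde L}(\ell\oplus\gamma)=|2|^2D^{\tilde H}(\gamma)$. The Weyl groups have orders $w_{t^+}=2^jj!$ and $w_t=w_{t^+}/2j$. Hence
$$D^{\tilde H^+}(t^+)^{1/2}c_{\tilde\sigma^+}(t^+)=|2|\,D^{\tilde H}(t)^{1/2}c_{\tilde\sigma}(t).$$
Since $\dim W''$ increases by $2$, this is the asserted equality. ∎

### 6.2 Proof of Theorem 1

For $r=0$, the theorem follows from Theorems 3.1.1 and 5.2.1, together with 1.3.

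For $r\ge1$, replace $\tilde\sigma$ by $\tilde\sigma^+$. By Lemma 6.1.1 this does not change $\epsilon_\nu$. By Lemma 6.1.2 it does not change any of the integrals $I_{\tilde T,s}$, and the additional tori contribute zero. It lowers $r$ by one, so the theorem follows by induction on $r$. ∎
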